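\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon_H}
\newcommand{\sig}{\sigma_H}
\newcommand{\fnl}{f_{NL}}
\newcommand{\nnl}{n_{NL}}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{An Exact Consistency Relation for Inflation in DBI Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DBI inflation ties the primordial non-gaussianity to the scalar and tensor
spectra. The known relations of this kind assume a background which varies
slowly, scales exactly, or has only small features. This note derives a
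relation which is exact at tree level, for any throat geometry and potential
acting over an arbitrarily long stage of inflation. It gives weighted averages
of the order $q^2$ term in the squeezed bispectrum in terms of the two power
spectra, with no free parameter. In a general single field model its violation
measures the departure of the cubic coupling from the DBI value as a function
of time. For power law inflation the tensor amplitude can be eliminated, and
the result reduces at leading order to Spali\'nski's relation between the
spectral indices and the running of the non-gaussianity.
\end{abstract}

\section{Introduction}

If inflation originates in string theory, one would like to find a trace of
this origin in the statistics of the primordial perturbations. The inflaton
potential depends on details of the compactification which are poorly known.
The most useful predictions are therefore relations among observables from
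which such details drop out.

Brane inflation \cite{DT} is a good place to look for them. The inflaton is
the position of a $D3$-brane in a warped throat, and its kinetic term has the
Dirac-Born-Infeld (DBI) form \cite{ST,AST}. The model contains two unknown
functions, the warp factor and the potential, but its dependence on the
velocity of the brane is fixed. Lidsey and Seery \cite{LS} used this to connect
the tensor index, the tensor to scalar ratio and the equilateral nonlinearity
parameter,\footnote{The sign of $\fnl$ is that of \cite{LS,Sp}, so that
$\fnl=\frac{35}{108}(c_s^{-2}-1)$ at leading order.}
\be\label{LSrel}
8n_T=-r\sqrt{1+\tfrac{108}{35}\fnl}\ .
\ee
For power law inflation in an arbitrary throat, Spali\'nski \cite{Sp} found a
relation in which $r$ is traded for the running $\nnl=d\ln\fnl/d\ln k$ of
\cite{Chen}:
\be\label{Sprel}
n_S-n_T=1+\tfrac12\,\nnl\Big(1+\frac{35}{108\fnl}\Big)^{-1} .
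\ee
Both hold at leading order in slow variation. They do not apply to a throat
with a step or a bump, even if the expansion is exactly a power law.

Later work has relaxed this approximation in several ways. The bispectrum is
known at the next order \cite{BRS}, and for backgrounds in which the expansion
rate and the speed of sound are powers of the scale factor \cite{KP,NM}.
Giar\`e \cite{Giare} has obtained relations among two-point observables at any
finite order, with the speed of sound and its derivatives as extra inputs.
Features in the bispectrum have been computed \cite{AHM}, and expressed through
the power spectrum \cite{AGPP,MPPS}, in an expansion about featureless mode
functions. Inverse scattering has been used to reconstruct canonical models
from their spectra \cite{HHJ,MZK,MH}. The leading squeezed limit
\cite{Mal,CZ} is exact, but it is common to all single field attractors and
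does not test the DBI action. The first term which does is of second order in
the soft momentum $q$. Creminelli et al.\ \cite{CPSST} identified it with the
response of the spectrum to spatial curvature. They stressed that their
identity cannot be checked by observation, because this response is not
independently measurable.

This note shows that in DBI models the response to curvature is fixed exactly
by the two flat space spectra. The outcome is the consistency relation
(\ref{main}), whose power law form (\ref{powercons}) is the exact counterpart
of (\ref{Sprel}). Throughout, ``exact'' means at tree level, with no expansion
in the slow roll parameters, the speed of sound, or the size or sharpness of
features. The derivation combines the idea of \cite{CPSST} with an extremal
problem from the spectral theory of strings \cite{DM,Kotani}. The latter
replaces evaluation at horizon crossing by an average over $k$ for which the
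horizon crossing formulae have no corrections.

\section{Inflationary Observables}
\label{obsect}

Set $M_P=1$ and consider the theories
\be\label{action}
S=\int d^4x\sqrt{-g}\,\Big(\tfrac12R+p(X,\phi)\Big),\qquad
X=-\tfrac12(\partial\phi)^2 ,
\ee
with $c_s^{-2}=1+2Xp_{,XX}/p_{,X}$, $\eps=-\dot H/H^2$ and
$\sig=-\dot c_s/(Hc_s)$. The background is flat, with $H$, $\eps$ and $c_s$
smooth and positive, and the perturbations start in the Bunch-Davies state.
To fix the asymptotics, assume that there is an early stage, reaching back to
$a=0$, and a late stage, reaching $a=\infty$, in each of which $\eps$ and
$\sig$ are constants obeying
\be\label{assume}
\eps<1,\qquad \eps-\sig<1,\qquad 1+\eps+2\sig>0 .
\ee
The constants may differ in the two stages. Nothing further is assumed about
the interval between them, which can be as long as one wishes.

Introduce the comoving light and sound horizons and a weight $Q$,
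\be
\tau=\int_t^\infty\frac{dt}{a},\qquad y=\int_t^\infty\frac{c_s\,dt}{a},\qquad
Q=\frac{2a^2\eps}{c_s} .
\ee
A prime will denote $d/dy$. The curvature perturbation is defined by
$g_{ij}=a^2e^{2\zeta}\delta_{ij}$ on slices of constant $\phi$. Its quadratic
action is $\frac12\int Q\,(\zeta'^2-(\nabla\zeta)^2)\,dy\,d^3x$ \cite{GM}, so
\be\label{mode}
(Q\zeta_k')'+k^2Q\zeta_k=0,\qquad
\zeta_k\simeq e^{iky}/\sqrt{2kQ}\quad(y\to\infty).
\ee
The spectrum is $P(k)=|\zeta_k(0)|^2=2\pi^2\PS(k)/k^3$. The tensor spectrum
$\PT$ is obtained by replacing $y$ by $\tau$ and $Q$ by $a^2/8$.

In the two asymptotic stages $\tau\propto y^\kappa$ and
$Q\propto y^{1-2\nu}$, up to constant shifts of $\tau$ and $y$ in the early
one, where
\be\label{kappanu}
\kappa=\frac{1-\eps}{1-\eps+\sig},\qquad 2\nu=2+\frac{1+\eps}{1-\eps+\sig} .
\ee
The conditions (\ref{assume}) give $\kappa>0$ and $\nu>\max(1,\kappa)$. Hence
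the following integrals converge:
\be\label{MIS}
M(y)=\int_0^y\frac{dy}{Q},\qquad I(y)=\int_y^\infty Q\,dy,\qquad
\Sigma(y)=\int_0^y I\,dM .
\ee

The first task is to show that $M$ is observable. Let
$G_k(y)=\zeta_k(y)/\zeta_k(0)$, and let $D_k(y)$ be the decaying solution of
(\ref{mode}), with $D_k\to0$ and $QD_k'\to1$ as $y\to0$. Then $G_0=1$ and
$D_0=M$. For $k>0$ the function $\im G_k$ is a real solution vanishing at
$y=0$, and the Wronskian $Q\im(\bar G_kG_k')=1/(2P)$ fixes its normalization:
\be\label{imG}
\im G_k(y)=\frac{D_k(y)}{2P(k)} .
\ee
As shown in the appendix, $D_k$ is even and entire in $k$, while $G_k$ is
analytic in the upper half plane and continuous up to the real axis. For
$\im k\ge0$, uniformly for $y$ in compact subsets of $(0,\infty)$,
\be\label{bounds}
|D_k|\le C(1+|k|)^{-\nu-\frac12}e^{y\im k},\qquad
|G_k|\le C(1+|k|)^{\nu-\frac12}e^{-y\im k},
\ee
where $\nu$ refers to the late stage. Also, $k^{2\nu}P(k)$ tends to a positive
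constant at large $k$.

These properties allow one to use the Kramers-Kronig formula
\be\label{KK}
\frac2\pi\int_0^\infty\frac{dk}{k}\,\im\Psi(k)=\Psi(0).
\ee
It holds if $\Psi$ is analytic in the upper half plane, continuous in its
closure, tends to zero at infinity there, and obeys
$\Psi(-k)=\overline{\Psi(k)}$ for real $k$. Define the measure
\be
d\mu=\frac{dk}{\pi kP(k)}=\frac{k^2\,dk}{2\pi^3\PS(k)} .
\ee
Call $W(k)$ a \emph{window of radius $L$} if it is an even entire function of
exponential type at most $L$, real for real $k$, and square integrable with
respect to $\mu$. Windows are Fourier transforms of spherical weights
supported in a ball of radius $L$. Since the density of $\mu$ grows at large
$k$, a window lies in $L^2(dk)$, and the Paley-Wiener theorem gives
$|W|\le Ce^{L|\im k|}$.

Let $\varphi$ be the Fourier transform of a smooth even function of unit
integral supported in $[-1,1]$. By (\ref{bounds}), formula (\ref{KK}) applies
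to $\Psi=W(k)\varphi(\delta k)G_k(L+\delta)$ for any $\delta>0$. Using
(\ref{imG}) and letting $\delta\to0$ by dominated convergence, one gets
\be\label{repro}
\int_0^\infty W(k)\,D_k(L)\,d\mu=W(0).
\ee
The function $D_k(L)$ is itself a window of radius $L$, so
$\int D_k(L)^2d\mu=M(L)$. The Cauchy-Schwarz inequality applied to
(\ref{repro}) now gives
\be\label{extremal}
\frac1{M(L)}=\min_{W(0)=1}\ \int_0^\infty\frac{k^2\,dk}{2\pi^3}\,
\frac{W(k)^2}{\PS(k)} ,
\ee
where the minimum is over windows of radius $L$. It is attained only at
$W_L=D_k(L)/M(L)$.\footnote{Equations (\ref{repro}) and (\ref{extremal}) are an
instance of the reproducing kernel formula in the theory of Krein and de
Branges; see \cite{DM}, and \cite{Kotani} for strings with a singular end. The
proof is included to keep the argument self-contained.}

The right hand side of (\ref{extremal}) involves only the spectrum, so $M$ and
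$W_L$ are observables. So are $Q=1/M'$, $I$, $\Sigma$ and the normalized
average
\be\label{avg}
\langle A\rangle_L=M(L)\int_0^\infty A(k)\,W_L(k)^2\,d\mu .
\ee
For constant $\PS$ the minimizer is the top-hat window and
$M=\frac43\pi^2\PS L^3$. With $L=c_s/(aH)$ this is the familiar formula
$\PS=H^2/(8\pi^2\eps c_s)$.

The same average inverts small changes of the spectrum. If $\ln Q$ is changed
by $g(y)$ at fixed $y$, then to first order in $g$
\be\label{response}
M(L)\,\langle\delta\ln P\rangle_L=\delta M(L)=-\int_0^Lg\,dM .
\ee
Formally this is the variation of (\ref{extremal}), in which the change of the
minimizer does not contribute. The functions $g$ needed below grow at early
times, and the appendix proves (\ref{response}) for them.

Finally one needs a measure of non-gaussianity. Average the bispectrum, with
its delta function removed, over the direction of the soft momentum, and define
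$b(k)$ by
\be\label{bdef}
\big\langle\zeta_{\mathbf q}\,\zeta_{\mathbf k-\mathbf q/2}\,
\zeta_{-\mathbf k-\mathbf q/2}\big\rangle_{\rm avg}
=P(q)P(k)\Big[1-n_S(k)+b(k)\frac{q^2}{k^2}+o(q^2)\Big].
\ee
At leading order in DBI models $b=-\frac{36}{5}\fnl$, as will be seen in
section \ref{powersect}. The combination which enters the consistency relation
is
\be\label{Fdef}
\cF(k)=\frac32\,b(k)-5+
\frac{(\vartheta^3+3\vartheta^2+62\vartheta)\PS}{48\,\PS},\qquad
\vartheta=\frac{d}{d\ln k} .
\ee

\section{The Squeezed Limit}
\label{sqsect}

This section evaluates $\cF$ for the theories (\ref{action}). It follows the
strategy of \cite{CPSST}, but without the slow roll and decoupling
approximations used there. Three more background integrals are needed:
\be\label{JmE}
J=\int_\tau^\infty a^2d\tau,\qquad m=\int_0^\tau\frac{d\tau}{a^2},\qquad
E=\int_0^\tau J\,dm .
\ee
Since $Q\,dy=2a^2\eps\,d\tau$ and $d(a/H)/dt=a(1+\eps)$, one has
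\be\label{match}
I=2\Big(\frac aH-J\Big).
\ee

At tree level the bispectrum is the imaginary part of a time integral of the
cubic action, with a factor $P(k_i)G_{k_i}$ for each leg. The short legs make
the integral converge exponentially on the rotated contour, so the long leg can
be expanded in $q$. Integrating (\ref{mode}) gives
\be
QG_q'=q^2I+o(q^2),\qquad G_q=1+q^2\Sigma+o(q^2).
\ee
To this order the long leg is real. The left hand side of (\ref{bdef}), divided
by $P(q)$, is then the linear response of the two-point function to a classical
long mode, for pairs of points centred at the origin. After the angular average
this mode is
\be\label{long}
\zeta_0\,G_q\,\frac{\sin q|\mathbf x|}{q|\mathbf x|}
=\zeta_0+\tfrac32K\Sigma-\tfrac14K\mathbf x^2+o(q^2),\qquad
K=\tfrac23q^2\zeta_0 .
\ee
The constant $\zeta_0$ is a dilatation and produces the term $1-n_S$. The rest
produces $b$.

The linearized constraints give the lapse $N=1+\dot\zeta/H$ and the shift
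$N_i=\partial_i(-\zeta/H+a^2\eps c_s^{-2}\nabla^{-2}\dot\zeta)$ \cite{CHKS}.
For the mode (\ref{long}), using (\ref{match}), they are
\be\label{lapse}
N=1-Kc_s^2\beta,\qquad N^i=\frac{KJ}{2a^3}\,x^i,\qquad
\beta\equiv\frac{3I}{4a^3H\eps} .
\ee
The shift is removed by $x^i\to(1+\frac12KE)\,x^i$, which becomes the identity
at late times. What remains is a Friedmann universe with spatial curvature $K$.
At a given value of $\phi$ it differs from the flat one by
\be\label{deltas}
\delta\ln a=\tfrac12K(3\Sigma+E),\qquad \delta\ln|\dot\phi|=Kc_s^2\beta,\qquad
\delta H=-\frac{KJ}{2a^3},
\ee
where $\dot\phi$ and $H$ are measured in proper time.

Next consider the short modes in this curved universe. Write $h=\rho+p$ and let
$\lambda$ be the eigenvalue of $-(\Delta+3K)$. In longitudinal gauge, with
potential $\Phi$, the variables $u=a\Phi$ and $v=\delta\phi/\dot\phi$ satisfy
\be\label{uv}
\dot u=\tfrac12ah\,v,\qquad
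\dot v=\Big(\frac1a-\frac{2c_s^2\lambda}{a^3h}\Big)u ,
\ee
and the momentum conjugate to $v$ is $-2\lambda u$. These are eqs.\ (17), (18)
and (24) of Garriga and Mukhanov \cite{GM}, with their $\widehat O=\Delta+3K$.
Let $(u_0,v_0)$ solve (\ref{uv}) for $\lambda=0$. Then $Z=u_0v-v_0u$ and
$\Pi=-2\lambda u/u_0$ form a canonical pair, with
\be
\dot Z=\frac{c_s^2u_0^2}{a^3h}\,\Pi,\qquad
\dot\Pi=-\lambda\,\frac{ah}{u_0^2}\,Z .
\ee
This is the flat problem (\ref{mode}), normalization included, with
\be\label{Qcurved}
k^2\to\lambda,\qquad Q\to\frac{a^2h}{c_su_0^2},
\ee
and with $y$ the sound horizon of the curved universe.

To find $u_0$, put $v_0=-(1+\omega)/a$, so that $u_0=H(1+\omega)-\dot\omega$.
Since $h=-2\dot H+2K/a^2$, the first of the equations (\ref{uv}) becomes
$\ddot\omega-H\dot\omega=K/a^2$ at first order in $K$. The solution vanishing
at late times has $\dot\omega=-Kam$ and $\omega=K(E-mJ)$. With this choice $Z$
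tends to $Hv+\Phi=-\zeta$, so $Z$ and $\zeta$ have the same final spectrum.
From (\ref{match}) and (\ref{deltas}),
\be\label{U}
\delta\ln u_0=KU,\qquad U\equiv E+\tfrac12mI-\frac{J}{2a^3H} .
\ee

The changes of $h=2Xp_{,X}$ and $c_s$ at fixed $\phi$ follow from that of
$\dot\phi$:
\be
\delta\ln h=K(1+c_s^2)\beta,\qquad \delta\ln c_s=K(c_s^2-1)\beta+Ke ,
\ee
where
\be\label{chi}
e=\chi c_s^2\beta,\qquad \chi\equiv2X\partial_X\ln c_s+c_s^{-2}-1 .
\ee
Inserting these into (\ref{Qcurved}) and into $dy=-c_sN\,dt/a$ gives
\be\label{Theta}
\delta\ln Q=K(2\Theta-2U-e),\qquad \delta\ln dy=K(e-\Theta),\qquad
\Theta\equiv\beta+\tfrac32\Sigma+\tfrac12E .
\ee
At fixed $y$, rather than fixed $\phi$, the change of $\ln Q$ is therefore
\be\label{g}
g=K\Big[2\Theta-2U-e+\frac{Q'}{Q}\int_0^y(\Theta-e)\,dy\Big].
\ee
Let $\delta\ln P$ be the resulting change of the spectrum at fixed $\lambda$.

It remains to express the curved space correlator in the flat coordinates used
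in (\ref{bdef}). Label the harmonics by $-\Delta=k^2-K$, so that
$\lambda=k^2-4K$, and let $P_K(k)$ be their variance. The two-point function at
geodesic distance $d$ is\footnote{One may take $K<0$, so that $k$ is
continuous. The operations below are local in $k$, so a divergence of the
integral at $k=0$ is immaterial.}
\be
\frac{\sqrt K}{\sin(\sqrt Kd)}\int_0^\infty\frac{dk}{2\pi^2}\,kP_K(k)\sin kd .
\ee
For the points $\pm\mathbf s/2$ one has $d=s-Ks^3/48$, and the prefactor is
$(1+\frac3{16}Ks^2)/s$. Under the sine transform, $s^2$ acts as
$-\partial_k^2$ and $s^3\partial_s$ acts as $\partial_k^3\,k$. Comparison with
(\ref{bdef}), where $q^2\zeta_0=\frac32K$, yields
\be
\frac{3Kb}{2k^2}=\delta\ln P-\frac{K}{kP}\Big[2\partial_kP
+\frac14\partial_k^2(kP)+\frac{k}{48}\partial_k^3(kP)\Big].
\ee
The first term in the bracket comes from the shift between $\lambda$ and $k^2$.
Substituting $P\propto\PS/k^3$ turns this into
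\be\label{FP}
\delta\ln P=K\cF/k^2 ,
\ee
which is the reason for the definition (\ref{Fdef}).

Now insert (\ref{g}) and (\ref{FP}) into (\ref{response}), and integrate the
last term of $g$ by parts. With the notation
\be\label{Ldef}
\cL[A]=M'(L)\int_0^LA\,dy-3\int_0^LA\,dM ,
\ee
the result is
\begin{gather}
M(L)\,\big\langle\cF/k^2\big\rangle_L=\cL[\Theta]+2\int_0^LU\,dM+\cE(L),
\label{general}\\
\cE(L)=2\int_0^Le\,dM-M'(L)\int_0^Le\,dy .\label{Edef}
\end{gather}
Here $\chi c_s^2$ is taken to be constant in each asymptotic stage, so that $g$
has the behaviour required in the appendix.

\section{DBI Scalar Field Theories}
\label{dbisect}

The DBI Lagrangian with warp function $f$ and potential $V$ is
\be
p=-f(\phi)^{-1}\Big(\sqrt{1-2f(\phi)X}-1\Big)-V(\phi).
\ee
The speed of sound is $c_s=\gamma^{-1}=\sqrt{1-2fX}$. It follows that
$2X\partial_X\ln c_s=1-c_s^{-2}$, so $\chi=0$ and $\cE=0$ for every $f$ and
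$V$.

All the remaining terms on the right of (\ref{general}) can be obtained from
the two power spectra, in three steps.
\begin{enumerate}
\item The minimum (\ref{extremal}) for $\PS$ gives $M(y)$, and hence $Q$, $I$
and $\Sigma$ as functions of $y$.
\item The same minimum for $\PT$ gives $8m(\tau)$. Then $a^{-2}=dm/d\tau$ and
$H=d(1/a)/d\tau$, and hence $\eps$, $J$ and $E$, are known as functions of
$\tau$.
\item The left side of (\ref{match}) is now a known function of $y$, and the
right side a known function of $\tau$. Both are strictly decreasing, so
(\ref{match}) determines $\tau(y)$.
\end{enumerate}
One arrives at the main result. \emph{In any DBI model with the asymptotics
(\ref{assume}), the tree level bispectrum satisfies, for every $L>0$,}
\be\label{main}
M(L)\,\Big\langle\frac{\cF}{k^2}\Big\rangle_L
=\cL\Big[\frac{3I}{4a^3H\eps}+\frac{3\Sigma+E}{2}\Big]
+\int_0^L\Big(2E+mI-\frac{J}{a^3H}\Big)dM .
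\ee
The bispectrum enters only through $\cF$. Every other quantity, including the
weight in the average, is a functional of $\PS$ and $\PT$.

The same steps recover the model itself. One has $c_s=dy/d\tau$, and the
background equations give
\be\label{recon}
\dot\phi^2=2\eps H^2c_s,\qquad f=\frac{1-c_s^2}{\dot\phi^2},\qquad
V=3H^2-\frac{\dot\phi^2}{c_s(1+c_s)} .
\ee
The two spectra thus fix the throat and the potential along the path of the
brane, up to $\phi\to\pm\phi+{\rm const}$.

The relation also has a converse. For a general theory (\ref{action}) the three
steps are unchanged, and by (\ref{general}) the difference between the two
sides of (\ref{main}) is $\cE(L)$. Differentiating (\ref{Edef}) gives
\be
Q^2\cE'=\Big(Q\int_0^ye\,dy\Big)' .
\ee
In the late stage $e=O(y^{2\kappa})$, so the expression in parentheses is
$O(y^{2\kappa+2-2\nu})$. By (\ref{kappanu}) this exponent is positive if
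$\eps<1/3$ in that stage. Under this condition
\be\label{converse}
\chi\,c_s^2\beta=\Big(M'\int_0^yQ^2\cE'\,dy\Big)' .
\ee
Since $c_s^2\beta$ is positive and known, the violation of (\ref{main})
determines $\chi$ at every time. In particular, \emph{(\ref{main}) holds for
all $L$ if and only if $\chi=0$ along the trajectory.} From (\ref{chi}),
\be
\chi=\tfrac32\big(c_s^{-2}-1-2\Lambda\big),\qquad
\Lambda=\frac{X^2p_{,XX}+\frac23X^3p_{,XXX}}{Xp_{,X}+2X^2p_{,XX}} ,
\ee
and $\Lambda$ is the only coefficient in the cubic action not fixed by $H(t)$
and $c_s(t)$ \cite{CHKS}. Within this class of theories, a model which passes
the test (\ref{main}) therefore has the DBI bispectrum for all triangles.

\section{Power Law Inflation}
\label{powersect}

Power law inflation has constant $\eps<1$. It can be realized in any throat by
a suitable potential \cite{Sp2}. Conversely, by (\ref{recon}), any history
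$0<c_s(t)<1$ arises from some throat, so the scalar spectrum need not be close
to a power law. The tensor spectrum is exactly $\PT=A_Tk^{n_T}$, with
$n_T=-2\eps/(1-\eps)$.

In this case $a^2\propto\tau^{n_T-2}$ and $aH=(2-n_T)/(2\tau)$. The integrals
(\ref{JmE}) and (\ref{match}) are
\be
J=\frac{a^2\tau}{1-n_T},\qquad m=\frac{\tau}{(3-n_T)a^2},\qquad
E=\frac{\tau^2}{2(1-n_T)},\qquad I=2\eps J .
\ee
It follows that $\Theta=\frac32\Sigma+\alpha_1\tau^2$ and $U=\alpha_2\tau^2$,
where
\be\label{alphas}
\alpha_1=\frac{14-n_T}{4(1-n_T)(2-n_T)},\qquad
\alpha_2=\frac{-n_T(5-n_T)}{2(1-n_T)(2-n_T)(3-n_T)} .
\ee
Since $I\propto\tau^{n_T-1}$, the third step of section \ref{dbisect} can be
done explicitly: $\tau^2=C_TY$, with $Y=I^{-2/(1-n_T)}$ and $C_T$ a constant.
The relation (\ref{main}) becomes
\be\label{powercons}
M(L)\,\Big\langle\frac{\cF}{k^2}\Big\rangle_L-\frac32\,\cL[\Sigma]
=C_T\Big(\alpha_1\,\cL[Y]+2\alpha_2\int_0^LY\,dM\Big).
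\ee
The left hand side and the expression in parentheses depend only on $\PS$, $b$
and $n_T$. \emph{For power law inflation in any throat with the asymptotics
(\ref{assume}), these two functions of $L$ are proportional.} Like
(\ref{Sprel}), this statement constrains the scale dependence of the
non-gaussianity without reference to the tensor amplitude. If that amplitude is
known, it fixes the constant. The Hankel function solution for the tensor modes
gives
\be\label{CT}
C_T^{(1-n_T)/2}=\frac{2\eps}{1-n_T}\,
\frac{4^{\nu_T}\Gamma(\nu_T)^2}{\pi^3A_T},\qquad \nu_T=\frac{3-n_T}{2} .
\ee

The relation becomes algebraic if $\sig$ is also constant, as in the solutions
studied in \cite{KT,KP,NM}.\footnote{The derivation has not used $c_s\le1$, so
these solutions may be continued over all times in the usual way.} Then $n_S$
is constant, and
\be
2\nu=4-n_S,\qquad \kappa=\frac{2-n_S}{1-n_T},\qquad M\propto y^{2\nu},\qquad
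\Sigma=\frac{y^2}{4(\nu-1)} .
\ee
The window is $W_L\propto J_\nu(kL)/(kL)^\nu$, and the Weber-Schafheitlin
integral gives, for $0\le n<\nu$,
\be\label{WS}
\big\langle(kL)^{-2n}\big\rangle_L=
\frac{\nu\,\Gamma(1+2n)\,\Gamma(\nu-n)}{4^n\,\Gamma(1+n)^2\,\Gamma(\nu+n+1)} .
\ee
The function $g$ is a sum of terms in $y^2$ and $y^{2\kappa}$. By scaling,
$\cF/k^2$ is a sum of terms in $k^{-2}$ and $k^{-2\kappa}$, whose coefficients
follow from (\ref{powercons}) and (\ref{WS}). The term $\cL[\Sigma]$ contributes
$\nu(2\nu-7)/4$ to $\cF$. Solving (\ref{Fdef}) for $b$ one finds
\begin{align}
b&=b_0+\frac23\,(k\tau_k)^2\,
\frac{4^\kappa\Gamma(1+\kappa)^2\Gamma(\nu+\kappa)}
{\Gamma(1+2\kappa)\Gamma(\nu-\kappa)}
\Big[\frac{2\nu-4\kappa-3}{2\kappa+1}\,\alpha_1+2\alpha_2\Big],\label{bexact}\\
b_0&=\frac{(4-n_S)\,\big(56+(n_S-1)^2\big)}{72} .\label{b0}
\end{align}
Here $\tau_k$ is the value of $\tau$ at $y=1/k$. In terms of $r=\PT/\PS$ it is
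given by
\be\label{ktau}
(k\tau_k)^{1-n_T}=\frac{16\,\eps\,\kappa}{r(k)}\,
\frac{4^{\nu_T}\Gamma(\nu_T)^2}{4^{\nu}\,\Gamma(\nu)^2} .
\ee
Since $k\tau_k\propto k^{1-\kappa}$, it follows, whenever $b\ne b_0$, that
\be\label{scaling}
n_S-n_T=1+\frac{1-n_T}{2}\,\frac{d\ln|b-b_0|}{d\ln k} .
\ee
The exponent here is that of $c_s^{-2}$ at sound horizon crossing, familiar
from \cite{KP,NM}. The offset (\ref{b0}) makes (\ref{scaling}) exact at any
level of non-gaussianity.

At leading order $\nu=3/2$, $\kappa=1$, $\alpha_1=7/4$, $\alpha_2=0$ and
$k\tau_k=\gamma$. Then $b_0=7/3$ and
\be\label{bLO}
b=-\tfrac73(\gamma^2-1)=-\tfrac{36}5\fnl,\qquad
b-b_0=-\tfrac{36}5\big(\fnl+\tfrac{35}{108}\big).
\ee
Thus (\ref{scaling}) reduces to (\ref{Sprel}), and (\ref{ktau}) to
(\ref{LSrel}). The value (\ref{bLO}) agrees with the angular average of the
direct in-in result, eq.\ (3.5) of \cite{CPSST}, at the DBI value
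$c_3=\frac32(1-c_s^2)$ of their cubic coupling.

The gravitational terms, which are invisible in that limit, can be checked on
canonical slow roll inflation. Let $\eta_H=-\dot\epsilon_H/(H\eps)$. To first
order $n_S-1=3-2\nu=-2\eps+\eta_H$, and (\ref{U}), (\ref{Theta}) give
\be
\Theta=\Big(\frac52-\frac{13}2\eps+\frac94\eta_H\Big)y^2,\qquad
U=\frac56\,\eps\,y^2 .
\ee
Equations (\ref{main}) and (\ref{WS}) then yield
\be
\cF=\frac{2\nu(\nu-1)}{y^2}\Big(\frac{2\nu-7}{3}\,\Theta+2U\Big)
=-5+\frac{14}3\eps+\frac{11}{12}\eta_H ,
\ee
that is, $b=\frac{29}6\eps-\frac14\eta_H$. Maldacena's bispectrum \cite{Mal} is
\be
\frac{(2\pi^2\PS)^2}{2(k_1k_2k_3)^3}\Big[-(\eps+\eta_H)\sum_ik_i^3
+\eps\sum_{i\ne j}k_ik_j^2
+\frac{8\eps}{k_1+k_2+k_3}\sum_{i<j}k_i^2k_j^2\Big].
\ee
Expanding it as in (\ref{bdef}) gives the same two coefficients,
$\frac{29}{6}$ and $-\frac14$.

\section{Conclusions}

A DBI model has two free functions, and the two power spectra determine both
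without any slow roll approximation. The bispectrum is then a prediction, and
(\ref{main}) is an explicit form of it. The relation allows steps, bumps or
oscillations of any size in the warp factor and the potential, and temporary
interruptions of inflation, as long as the tree approximation holds. For power
law inflation it takes the form (\ref{powercons}), which contains (\ref{Sprel})
as its leading order. Under the conditions of section \ref{dbisect} it is also
sufficient: no other measurement of the scalar bispectrum could separate a
theory (\ref{action}) which obeys it from DBI.

The price of exactness is that the relation is not local in $k$. For a nearly
scale invariant spectrum, the weight in (\ref{avg}) carried by $kL<\delta$ is of
order $\delta^3$, and that carried by $kL>1/\delta$ is of order $\delta$. An
application to data would have to control these tails, as well as the noise
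introduced by differentiating $M$ and $m$. It would also require detections of
both tensor modes and non-gaussianity. Loop corrections, additional light
fields and excited initial states have not been considered. If these effects
are negligible, a violation of (\ref{main}) could not be attributed to an
unusual throat or potential, and would count against the DBI kinetic term
itself.

\appendix
\section{Estimates for the Mode Functions}

Let the late stage contain $y\le y_1$ and the early stage contain $y\ge y_2$.
Denote their exponents (\ref{kappanu}) by $\nu,\kappa$ and
$\bar\nu,\bar\kappa$, and let $x=y-y_0>0$ be the shifted variable of the early
stage. Then
\be
D_k=M(y)\,\Gamma(\nu+1)\Big(\frac2{ky}\Big)^{\nu}J_\nu(ky)\quad(y\le y_1),
\qquad
\psi_k\propto(kx)^{\bar\nu}H^{(1)}_{\bar\nu}(kx)\quad(y\ge y_2),
\ee
where $\psi_k$ is the positive frequency solution, normalized so that
$\psi_0=1$. Propagation across a finite interval is entire in $k^2$. Hence
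$D_k$ is even and entire, and $\psi_k$ is analytic for $\im k>0$ and continuous
for $\im k\ge0$.

One has $G_k=\psi_k/\psi_k(0)$, with
$\psi_k(0)=Q(\psi_kD_k'-\psi_k'D_k)$. This Wronskian equals $1$ at $k=0$. It
cannot vanish for other real $k$, since $D_k$ is real while $\psi_k$ carries
flux. A zero with $\im k>0$ would make $D_k$ decay at large $y$. Then
$\int Q|D_k'|^2dy=k^2\int Q|D_k|^2dy$, forcing $k^2>0$, a contradiction. So
$G_k$ has the analyticity stated in section \ref{obsect}.

For large $|k|$, note that $\sqrt Q\,\zeta$ obeys a Schr\"odinger equation
whose potential $(\sqrt Q)''/\sqrt Q$ is integrable on $[y_1,\infty)$.
Iterating its Volterra equation shows that the solution which behaves as
$e^{iky}$ at infinity equals $e^{iky}(1+O(1/k))$ there, with derivative
$ike^{iky}(1+O(1/k))$. This is uniform for $\im k\ge0$. The Bessel asymptotics
at $y_1$ show that its Wronskian with $\sqrt Q\,D_k$ is a nonzero constant times
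$k^{1/2-\nu}(1+O(1/k))$. This proves the bound (\ref{bounds}) on $G_k$ and the
asymptotics of $P$, since $y_1$ can be taken arbitrarily small. The bound on
$D_k$ follows from its Bessel form and Gronwall's inequality. A derivative with
respect to $y$ costs one factor of $1+|k|$ in either bound.

For real $k$ and $y\le y_1$, matching to Bessel functions at $y_1$ gives
$|G_k|\le C(1+ky)^{\nu-1/2}$ and $|QD_k'|\le C(1+ky)^{1/2-\nu}$. Together with
(\ref{bounds}), (\ref{imG}) and $Q(G_kD_k'-G_k'D_k)=1$, this implies
\be\label{unif}
\big|Q\im(G_kG_k')\big|=\frac{|2QD_k'\re G_k-1|}{2P(k)}\le\frac{C}{P(k)}
\qquad(k>0,\ 0<y\le y_2).
\ee

Now turn to (\ref{response}). In the late stage the function (\ref{g}) is a
combination of $y^2$ and $y^{2\kappa}$, so $g(0)=0$ and $g'$ is integrable at
zero. In the early stage it is a finite sum of powers of $x$, with exponents at
most $2n$, where $n=\max(1,\bar\kappa)<\bar\nu$. First order in-in perturbation
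theory gives
\be\label{inin}
\delta\ln P=2P\,\im\int_0^\infty g\,Q\,(G_k'^2-k^2G_k^2)\,dy
=-2P\,\im\int_0^\infty g'\,QG_kG_k'\,dy ,
\ee
with the contour rotated in the early stage. The key identity is
\be\label{master}
\frac2\pi\int_0^\infty\frac{dk}{k}\,D_k(L)^2\,Q(y)\im\big[G_k(y)G_k'(y)\big]
=\begin{cases}M(L)-M(y),&y<L,\\ 0,&y>L.\end{cases}
\ee
For $y>L$, apply (\ref{KK}) to $\Psi=D_k(L)^2QG_kG_k'$. It is $O(1/k)$ by
(\ref{bounds}) and vanishes at $k=0$. For $y<L$, let
$S_k(y)=D_k(L)G_k(y)-G_k(L)D_k(y)$. This is the solution of (\ref{mode}) with
$S_k=0$ and $QS_k'=-1$ at $y=L$. It is therefore entire in $k$, real for real
$k$, and obeys $(1+|k|)|S_k|+|S_k'|\le Ce^{(L-y)\im k}$. Take
\begin{align}
\Psi&=Q\big[D_k(L)^2G_kG_k'-S_kS_k'\big]\nonumber\\
&=Q\big[G_k(L)(S_kD_k'+S_k'D_k)+G_k(L)^2D_kD_k'\big].
\end{align}
The first form has the imaginary part required in (\ref{master}) and gives
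$\Psi(0)=M(L)-M(y)$. The second shows that $\Psi=O(1/k)$. So (\ref{KK}) proves
(\ref{master}).

Choose $y_2>L$ and split the last integral in (\ref{inin}) at $y_2$. For the
part $y<y_2$, the bound (\ref{unif}) allows the $k$ and $y$ integrations to be
exchanged. By (\ref{master}), its contribution to
$M\langle\delta\ln P\rangle_L$ is
\be
-\int_0^Lg'(y)\,\big(M(L)-M(y)\big)\,dy=-\int_0^Lg\,dM .
\ee
The remainder $R(k)=\int_{y_2}^\infty g'QG_kG_k'\,dy$ is evaluated along
$y=y_2+iz/k$, $z\ge0$. It is analytic for $\im k>0$ and continuous up to the
real axis. At large $|k|$ the Hankel asymptotics give
$R=O(|k|^{2\nu-1}e^{-2y_2\im k})$. At small $|k|$ one has
\be
|g'Q|\le C|x|^{2n-2\bar\nu},\qquad
|G_kG_k'|\le C|k|^2|x|(1+z)^{2\bar\nu}e^{-2z},
\ee
so that $R=O(|k|^{\min(1,\,2\bar\nu-2n)})$. Hence $\Psi=D_k(L)^2R(k)$ vanishes
both at zero and at infinity, and by (\ref{KK}) the remainder does not
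contribute. This proves (\ref{response}).

\end{document}
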